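\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Growth of the number of linear constituents]{Growth of the number of linear constituents in Sylow restrictions for symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda$ be a partition of $n$ with $r$ boxes outside its first row and column. We prove that the number of distinct linear constituents of $\chi^\lambda$ on a Sylow $2$-subgroup of $S_n$ grows at least linearly in $r$. If $1\le r<n/32$ then, apart from one family of exceptions, this number is at least $r+2$, and the bound is attained for infinitely many $r$. This extends a theorem of Gustavsson and Law from two linear constituents to any number. For $n$ a power of $2$ we also give an upper bound which matches the lower bound up to a factor of order $\log n$.
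\end{abstract}

\maketitle

\section{Introduction}

The linear constituents of the restriction of an irreducible character to a Sylow subgroup came to attention through work on the McKay Conjecture. For symmetric groups they have been counted in \cite{G,GMT,GN,GuL}, with an emphasis on the characters that have very few of them. Here we ask how quickly their number grows as the labelling partition moves away from these extreme cases.

Fix a prime $p$ and a Sylow $p$-subgroup $P_n$ of $S_n$. For $\lambda$ in the set $\cP(n)$ of partitions of $n$, let $L(\lambda)$ be the number of distinct linear constituents of the restriction of $\chi^\lambda$ to $P_n$. Giannelli and Navarro \cite{GN} showed that $L(\lambda)\ge1$ always, and that $L(\lambda)\ge p$ if $p$ divides $\chi^\lambda(1)$. Gustavsson and Law \cite{GuL} then found all $\lambda$ with $L(\lambda)\le p$. For $p=2$ and $n\ge10$, their Theorem 1.1 says that $L(\lambda)=2$ only for hooks of size $2^k+1$ and for the self-conjugate partitions
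\[ \gamma_k:=(2^{k-1},2,1^{2^{k-1}-2})\in\cP(2^k). \]
Every other non-hook partition of $n\ge 10$ has $L(\lambda)\ge3$, and we know of no better general bound in the literature. Their paper closes by asking about the values taken by $L(\lambda)$ when $p=2$.

Our main result replaces the constant $3$ by a function of the shape of $\lambda$. Call a box of $\lambda$ \emph{inner} if it lies outside the first row and the first column, and let $r(\lambda)$ be the number of inner boxes.

\begin{theorem}\label{thm:main}
Let $p=2$ and $2^k\le n<2^{k+1}$. Suppose that $\lambda\in\cP(n)$ is neither a hook nor $\gamma_k$.
\begin{enumerate}
\item If $r(\lambda)<2^{k-4}$, then $L(\lambda)\ge r(\lambda)+2$. Equality holds when $n=2^k$ and $\lambda=(n-2^j+1,2^j-1)$ with $2\le j\le k-4$.
\item If $r(\lambda)\ge2^{k-4}$, then $L(\lambda)\ge2^{k-10}$.
\end{enumerate}
In particular, $L(\lambda)\ge\min\{r(\lambda)+2,\ n/2048\}$.
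\end{theorem}

It follows that $L(\lambda)>r(\lambda)/2048$ for every partition $\lambda$. We do not claim that the constant in (2) is optimal, but some restriction on $r(\lambda)$ is needed in (1): see Remark~\ref{rem:limits}. When $n$ is a power of $2$, the number of inner boxes also controls $L(\lambda)$ from above.

\begin{theorem}\label{thm:upper}
Let $p=2$, $k\ge1$ and $\lambda\in\cP(2^k)$. Then $L(\lambda)\le(2k-1)\,r(\lambda)+1$.
\end{theorem}

For large $n$, Theorem~\ref{thm:main} confines the partitions with a given number of linear constituents to an explicit neighbourhood of the hooks. As an illustration, we settle the first case not covered by \cite{GuL}.

\begin{corollary}\label{cor:three}
Let $p=2$, $2^k\le n<2^{k+1}$ and $\lambda\in\cP(n)$.
\begin{enumerate}
\item Let $c\ge2$ and $n\ge2048c$. If $L(\lambda)\le c$, then $r(\lambda)\le c-2$ or $\lambda=\gamma_k$.
\item Let $k\ge12$. Then $L(\lambda)=3$ if and only if $\lambda$ or its conjugate is
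\begin{itemize}
\item $(n-2,2)$, with $n\in\{2^k,2^k+1\}$; or
\item $(n-1,1)$, with $n\in\{2^k+2^j,\,2^k+2^j+1\}$ for some $1\le j<k$.
\end{itemize}
\end{enumerate}
\end{corollary}

Much more is known for odd primes \cite{GL1,GL2,L}. For $p\ge5$ the analogue of Theorem~\ref{thm:main} is a short deduction from results of Giannelli and Law, and we include it for comparison. We do not treat $p=3$.

\begin{theorem}\label{thm:odd}
Let $p\ge5$, $k\ge1$ and $p^k\le n<p^{k+1}$. For $\lambda\in\cP(n)$ put $d(\lambda)=n-\max\{\lambda_1,\lambda'_1\}$. Then $L(\lambda)\ge\min\{d(\lambda)+1,\,p^k\}$. Equality holds if $n=p^k$ and $d(\lambda)=p^j-1$ with $1\le j<k$.
\end{theorem}

No such route is available for $p=2$, where it is not even known which $\chi^\lambda$ contain the trivial character of $P_n$. Law and Okitani \cite{LO} proved that almost all do, and Vanzi \cite{V} recently found the largest $\ell$ such that every non-hook partition with at most $\ell$ parts does. The multiplicities of all linear characters have been computed for hooks \cite{G,GV} and, when $n=2^k$, for almost hooks \cite[Theorem 1.3]{GuL}. The latter formula is an essential input for us.

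Like \cite{G} and \cite{GuL}, we pass from $\lambda$ to a partition $\mu$ with $c^\lambda_{\mu,\mu}>0$. Those papers use the inequality $L(\lambda)\ge L(\mu)$. We follow instead the constituents of multiplicity at least $3$, whose number doubles at each such step; for odd primes, multiplicity $2$ is used in a similar way in \cite{GL2}. The main work is to choose $\mu$ so that $r$ is only halved, and to supply constituents of multiplicity at least $3$ where this choice fails.

Section~\ref{sec:prelims} collects background, and Section~\ref{sec:halves} constructs the partitions $\mu$. Sections~\ref{sec:few} and~\ref{sec:many} treat partitions of $2^k$ with few and with many inner boxes respectively. The results for $p=2$ are completed in Section~\ref{sec:proofs}, and Theorem~\ref{thm:odd} is proved in Section~\ref{sec:odd}.

\begin{remark}
The lower bounds for $p=2$ pass to alternating groups at the cost of a factor $2$. Let $n\ge2$ and $Q=P_n\cap A_n$. The linear constituents of $\chi^\lambda$ on $P_n$ restrict to at least $L(\lambda)/2$ distinct linear characters of $Q$, all invariant under $P_n$. Since $P_n$ permutes the irreducible constituents of $\chi^\lambda$ on $A_n$ transitively, each of those constituents contains all of these linear characters.
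\end{remark}

\section{Preliminaries}\label{sec:prelims}

\subsection{Partitions and Littlewood--Richardson coefficients}
We write $\lambda'$ for the conjugate of $\lambda$, $\lambda+\mu$ for the part-wise sum, and $\lambda\sqcup\mu$ for the union of the multisets of parts. Thus $(\lambda\sqcup\mu)'=\lambda'+\mu'$. For $n\ge1$ and $\lambda\in\cP(n)$ put
\[ x(\lambda)=\lambda'_1-1,\qquad m(\lambda)=n-\lambda_1,\qquad\text{so that}\quad r(\lambda)=m(\lambda)-x(\lambda). \]
The letters $x,m,r$ without an argument always refer to $\lambda$. We have $\lambda_2\le r+1$ and
\[ x(\lambda')=n-1-m,\qquad m(\lambda')=n-1-x,\qquad r(\lambda')=r,\qquad L(\lambda')=L(\lambda). \]
If $x>r$, then $\lambda$ has a part equal to $1$. The hooks are the partitions with $r=0$, and the \emph{almost hooks} $(n-1-x,2,1^{x-1})$ are those with $r=1$.

Let $\mu\star\nu$ be the set of $\lambda$ whose Littlewood--Richardson coefficient $c^\lambda_{\mu,\nu}$ is positive.

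\begin{lemma}\label{lem:LR}
Let $\lambda\in\mu\star\nu$ and $\bar\lambda\in\bar\mu\star\bar\nu$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\lambda'\in\mu'\star\nu'$.
\item $\lambda+\bar\lambda\in(\mu+\bar\mu)\star(\nu+\bar\nu)$ and $\lambda\sqcup\bar\lambda\in(\mu\sqcup\bar\mu)\star(\nu\sqcup\bar\nu)$.
\item If $\mu$ and $\nu$ are non-empty, then $m\ge m(\mu)+m(\nu)$, $x\le x(\mu)+x(\nu)+1$ and $r\ge r(\mu)+r(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is standard. The first half of (ii) is the semigroup property of Littlewood--Richardson coefficients (see \cite{Z}), and the second half follows by conjugation. The first two inequalities of (iii) say that $\lambda_1\le\mu_1+\nu_1$ and $\lambda'_1\le\mu'_1+\nu'_1$, and the third says that these are not both equalities. If $\lambda_1=\mu_1+\nu_1$, then in a Littlewood--Richardson tableau of shape $\lambda/\mu$ and content $\nu$ every $1$ lies in the first row. Its first column then has at most $\nu'_1-1$ boxes, as required.
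\end{proof}

The next lemma, a case of \cite[Lemma 4.1]{GuL}, reduces lower bounds to prime powers.

\begin{lemma}\label{lem:sub}
Let $p^k\le n<p^{k+1}$. If $\lambda\in\cP(n)$ contains $\mu\in\cP(p^k)$, then $L(\lambda)\ge L(\mu)$.
\end{lemma}

\subsection{Wreath products and plethysm}
From now until Section~\ref{sec:odd}, $p=2$. We have $P_{2^{a+b}}=P_{2^a}\wr P_{2^b}$. For linear characters $\phi\in\Lin(P_{2^a})$ and $\psi\in\Lin(P_{2^b})$, let $\cX(\phi;\psi)$ be the product of the canonical extension of $\phi^{\times2^b}$ with the inflation of $\psi$. This identifies $\Lin(P_{2^a})\times\Lin(P_{2^b})$ with $\Lin(P_{2^{a+b}})$. Let $f_\phi$ be the symmetric function corresponding to the character of $S_{2^a}$ induced from $\phi$. Then
\begin{equation}\label{eq:pleth}
f_{\cX(\phi;\psi)}=f_\psi\circ f_\phi,
\end{equation}
where $\circ$ is plethysm \cite[Chapter I, Appendix A]{M}. So the $f_\phi$ with $\phi\in\Lin(P_{2^k})$ are the $k$-fold plethysms of the Schur functions $s_{(2)}$ and $s_{(1^2)}$.

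Let $0\le y<2^k$. By \cite[Theorem 1.1]{G} and \cite[Theorems 3.1 and 3.2]{GV}, the hook $(2^k-y,1^y)$ has a unique linear constituent $\cL_k(y)$ on $P_{2^k}$, which has multiplicity one. Every linear character arises in this way exactly once, and
\[ \{\cL_{k+1}(2y),\ \cL_{k+1}(2y+1)\}=\{\cX(\cL_k(y);\psi)\mid\psi\in\Lin(P_2)\}. \]
We call $2y$ and $2y+1$ the \emph{children} of $y$. For $\lambda\in\cP(2^k)$, let $Z^\lambda_y$ be the multiplicity of $\cL_k(y)$ in $\chi^\lambda$, which is the coefficient of $s_\lambda$ in $f_{\cL_k(y)}$. Multiplying by the sign character gives $Z^{\lambda'}_{2^k-1-y}=Z^\lambda_y$. Put
\[ F(\lambda)=\{y\mid Z^\lambda_y\ge1\},\qquad R(\lambda)=\{y\mid Z^\lambda_y\ge3\}. \]
Then $L(\lambda)=|F(\lambda)|$, and $|R(\lambda')|=|R(\lambda)|$.

Let $b(y)$ be the number of ones in the binary expansion of $y$. In our notation, \cite[Theorem 1.3]{GuL} states that for $k\ge2$ and $1\le x\le2^k-3$,
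\begin{equation}\label{eq:ah}
Z^{(2^k-1-x,\,2,\,1^{x-1})}_y=\binom{k-1}{x-y+b(y)}-\delta_{y,x}-\delta_{y,x+1}.
\end{equation}

\begin{lemma}\label{lem:children}
Let $k\ge1$, $\lambda\in\cP(2^k)$ and $0\le y<2^{k-1}$. Below, $\mu$ and $\nu$ are partitions of $2^{k-1}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If a child of $y$ lies in $F(\lambda)$, then $\lambda\in\mu\star\nu$ for some $\mu,\nu$ with $y\in F(\mu)\cap F(\nu)$.
\item If $\lambda\in\mu\star\nu$ and $\mu\ne\nu$, then both $Z^\lambda_{2y}$ and $Z^\lambda_{2y+1}$ are at least $Z^\mu_yZ^\nu_y$.
\item If $\lambda\in\mu\star\mu$ and $z=Z^\mu_y$, then one of $Z^\lambda_{2y}$, $Z^\lambda_{2y+1}$ is at least $\binom{z+1}2$ and the other is at least $\binom z2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=f_{\cL_{k-1}(y)}=\sum_\mu z_\mu s_\mu$. By \eqref{eq:pleth}, the children of $y$ correspond to $s_{(2)}\circ f$ and $s_{(1^2)}\circ f$. Summing first over unordered pairs,
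\[ s_{(2)}\circ f=\sum_{\mu\ne\nu}z_\mu z_\nu\,s_\mu s_\nu+\sum_\mu\left[\binom{z_\mu+1}2s_{(2)}\circ s_\mu+\binom{z_\mu}2s_{(1^2)}\circ s_\mu\right], \]
and the same holds with $(2)$ and $(1^2)$ exchanged throughout. All terms are Schur-positive, and $s_\mu^2=s_{(2)}\circ s_\mu+s_{(1^2)}\circ s_\mu$. The three statements follow.
\end{proof}

\begin{lemma}\label{lem:support}
If $\lambda\in\cP(2^k)$ and $F(\lambda)$ contains some $y\ge2^j$, then $m\ge2^j$.
\end{lemma}

\begin{proof}
For $j=0$ this holds because $F((2^k))=\{0\}$. The inductive step follows from Lemmas~\ref{lem:children}(i) and~\ref{lem:LR}(iii).
\end{proof}

\section{Halving partitions}\label{sec:halves}

We say that $\mu$ is a \emph{half} of $\lambda$ if $\lambda\in\mu\star\mu$. By Lemma~\ref{lem:LR}, halves are compatible with conjugation and with unions. Since $\binom32=3$, Lemma~\ref{lem:children}(iii) has the following consequence.

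\begin{lemma}\label{lem:double}
Suppose that $\mu$ is obtained from $\lambda\in\cP(2^k)$ by taking halves $i$ times in succession. If $y\in F(\mu)$, then $F(\lambda)$ meets the interval $[2^iy,2^i(y+1))$. If $y\in R(\mu)$, then $R(\lambda)$ contains every integer in this interval. In particular, when $i=1$,
\[ |R(\lambda)|\ge2|R(\mu)|\qquad\text{and}\qquad L(\lambda)\ge L(\mu)+|R(\mu)|. \]
\end{lemma}

All of our halves are assembled from two kinds of pieces.

\begin{lemma}\label{lem:pieces}
Let $u\ge v\ge0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $u+v=2c$ and $0\le i\le v/2$, then $(c-i,i)$ is a half of $(u,v)$.
\item If $u+v=2c+1$ and $a>c$, then $(a,c)$ is a half of $(2a-1,u,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the Clebsch--Gordan rule: $(2c-v,v)$ occurs in $s_{(c-i,i)}^2$ for $2i\le v\le c$. In (ii) we have $v\le c<u$. Fill the skew shape $(2a-1,u,v)/(a,c)$ with $1$s in the first row and in the leftmost box of the second row, and with $2$s elsewhere. As $v\le c<a$, this is a Littlewood--Richardson tableau of content $(a,c)$.
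\end{proof}

A partition $\kappa$ of even size has an even number of odd parts. After adjoining a zero part if necessary, we can therefore group its parts into pairs of equal parity. Replacing each pair by its average gives a half of $\kappa$, by Lemma~\ref{lem:pieces}(i) with $i=0$. We call this \emph{averaging} $\kappa$. The result has $\lceil\kappa'_1/2\rceil$ parts, none larger than $\kappa_1$. In particular halves always exist, as first shown in \cite[Proposition 4.3]{G} by a different construction.

\begin{lemma}\label{lem:halve}
Let $\lambda$ have even size and satisfy $\lambda_1\ge2\lambda_2$. Then $\lambda$ has a half $\mu$ with $m(\mu)=\lfloor m/2\rfloor$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $x>r$, then $r(\mu)=\lfloor r/2\rfloor$;
\item if $2x\le m+1$, then $2x(\mu)\le m(\mu)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda=(\lambda_1)\sqcup\kappa$, so that $\kappa$ has size $m$ and has $x$ parts. Put $a=\lceil\lambda_1/2\rceil\ge\lambda_2$. If $m$ is even, let $\mu$ be the union of $(a)$ with the result of averaging $\kappa$.

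If $m$ is odd, then $\lambda_1=2a-1$ and we choose $u>v\ge 0$ as follows. For $x$ even, $\kappa$ has both an odd part and an even part, and we let $u,v$ be two such parts. For $x$ odd, we let $u$ be the smallest odd part of $\kappa$ and put $v=0$. In both cases $c=(u+v-1)/2<a$. We halve $(\lambda_1,u,v)$ by Lemma~\ref{lem:pieces}(ii) and average the remaining parts.

In every case $\mu_1=a$, so $m(\mu)=\lfloor m/2\rfloor$. Counting parts gives $x(\mu)=\lceil x/2\rceil$, except that $x(\mu)=(x-1)/2$ when $m$ and $x$ are both odd and $\kappa$ has a part $1$. If $x>r$ then $\kappa$ has a part $1$, and (i) follows in each of the four cases for the parities of $m$ and $x$.

Now suppose that $2x\le m+1$. If $x$ is even, then $2x(\mu)=x\le\lfloor m/2\rfloor+1$. If $x$ is odd and $2x\le m$, then $2x(\mu)\le x+1\le\lfloor m/2\rfloor+1$. If $x$ is odd and $2x=m+1$, then $m$ is odd and $x>r$, so $2x(\mu)=x-1=m(\mu)$. This proves (ii).
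\end{proof}

Without a long first row we can still keep a fixed proportion of inner boxes.

\begin{lemma}\label{lem:halve2}
Let $n\ge2$ be even. Every $\lambda\in\cP(n)$ has a half $\mu$ with $r(\mu)\ge\min\{\frac{r-3}2,\frac n8-1\}$.
\end{lemma}

\begin{proof}
Conjugating if necessary, assume that $x<\lambda_1$. Put $a=\lceil\lambda_1/2\rceil$. If $\lambda_1$ is even, replace it by $a$. Otherwise choose another odd part $u$, and replace $(\lambda_1,u)$ by $(a,\frac{u-1}2)$ using Lemma~\ref{lem:pieces}(i). Average the remaining parts. The resulting half $\mu$ has a part $a$, and satisfies $\mu_1\le\lambda_1$ and $x(\mu)\le\frac x2+1$.

If $\mu_1=a$, then $r(\mu)\ge\frac{m-1}2-\frac x2-1=\frac{r-3}2$. Otherwise the part $a$ lies below the first row, so $r(\mu)\ge\frac{\lambda_1}2-1$. We also have $r(\mu)=\frac n2-\mu_1-x(\mu)\ge\frac n2-\frac{3\lambda_1}2-1$. Adding three times the first inequality to the second gives $4r(\mu)\ge\frac n2-4$.
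\end{proof}

\section{Partitions with few inner boxes}\label{sec:few}

Throughout this section $n=2^k$. Our aim is Theorem~\ref{thm:few}, a form of Theorem~\ref{thm:main}(1) which is strong enough for induction. The induction starts from the almost hooks.

\begin{lemma}\label{lem:ah}
Let $k\ge5$ and $\lambda=(n-1-x,2,1^{x-1})$ with $1\le x\le n/2-2$. Then $|R(\lambda)|\ge2$. Moreover, $F(\lambda)=\{0,1,3\}$ if $x=1$, and $L(\lambda)\ge4$ if $x\ge2$.
\end{lemma}

\begin{proof}
We apply \eqref{eq:ah}. Since $1\le b(x)\le k-2$ and $b(x-1)\le k-2$, we have $Z^\lambda_x\ge k-2\ge 3$ and $Z^\lambda_{x-1}\ge1$. If $x+1$ is not a power of $2$, then $2\le b(x+1)\le k-1$ and so $Z^\lambda_{x+1}\ge k-2$. If $x+1=2^j$, then $1\le j\le k-2$, and $Z^\lambda_{x-1}=\binom{k-1}j\ge k-1$ and $Z^\lambda_{x+2}=1$. This gives two elements of $R(\lambda)$ and three elements of $F(\lambda)$.

If $x=1$, then $Z^\lambda_2=0$, and $F(\lambda)\subseteq\{0,1,2,3\}$ by Lemma~\ref{lem:support}. Suppose $x\ge2$. If neither $x+1$ nor $x+2$ is a power of $2$, then $x+2$ is a fourth element of $F(\lambda)$. Otherwise $b(x-2)\le k-3$, and $x-2$ is a fourth element.
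\end{proof}

Halving as in Lemma~\ref{lem:halve} can fail in two ways. The first is that the half may be $\gamma_{k-1}$, for which $R$ is empty. The next lemma repairs this.

\begin{lemma}\label{lem:centre}
Let $k\ge6$ and $h=n/4$. Suppose that $\lambda\in\cP(n)$ has $m=2h+1$, $r\in\{2,3\}$ and $\lambda_2\le3$. Then $\{2h,2h+1,2h+2,2h+3\}\subseteq R(\lambda)$.
\end{lemma}

\begin{proof}
We have $\lambda=(2h-1)\sqcup\kappa$, where
\[ \kappa'=(2h-5)+\tau\quad\text{for some}\quad\tau\in\{(4,2),\,(4,1,1),\,(3,3),\,(3,2,1)\}. \]
Pieri's rule gives $\kappa'\in(h)\star(h,1)$. Each of the four $\tau$ lies in $(2,1)\star(2,1)$, and $(2h-5)\in(h-3)\star(h-2)$, so also $\kappa'\in(h-1,1)\star(h,1)$. Conjugate these two relations and take the union with $(2h-1)\in(h)\star(h-1)$. This gives
\[ \lambda\in(h,1^h)\star\nu\quad\text{and}\quad\lambda\in\gamma_{k-1}\star\nu,\qquad\text{where }\nu=(h-1,2,1^{h-1}). \]
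Now $h\in F((h,1^h))$. By \eqref{eq:ah}, $h+1\in F(\gamma_{k-1})$ and $Z^\nu_h=Z^\nu_{h+1}=k-3\ge3$. Apply Lemma~\ref{lem:children}(ii) to $y=h$ and $y=h+1$.
\end{proof}

The second failure is that $r(\mu)$ may be smaller than $\lfloor r/2\rfloor$ when $x\le r$. In that range we track $m$ instead of $r$. The critical values of $m$ are those just above a power of $2$.

\begin{lemma}\label{lem:edge}
Let $0\le j\le k-5$. Let $\sigma\in\cP(2^j)$ and $\tau\in\cP(2^j+1)$ satisfy $\sigma\subseteq\tau$ and $\tau_1\ge2$, and put
\[ \mu=(n-2^j)\sqcup\sigma,\qquad\nu=(n-2^j-1)\sqcup\tau. \]
Then $F(\mu)\cap R(\nu)$ contains some $y\ge2^j$. If $j\ge1$, then $R(\nu)$ contains at least two elements $y\ge2^j$.
\end{lemma}

\begin{proof}
We use induction on $j$. If $j=0$, then $\mu=(n-1,1)$ and $\nu=(n-2,2)$, and we may take $y=1$ since $Z^\nu_1=k-2\ge3$.

Let $j\ge1$ and $h=2^{j-1}$, and let $\hat\sigma$ be a half of $\sigma$. Then $s_\tau$ occurs in $s_{(1)}s_\sigma$, and hence in $s_{\hat\sigma}\cdot s_{(1)}s_{\hat\sigma}$. So $\tau\in\hat\sigma\star\hat\tau$ for some $\hat\tau\in\cP(h+1)$ containing $\hat\sigma$. We can arrange that $\hat\tau_1\ge2$. Indeed, if $\hat\tau=(1^{h+1})$ then $\hat\sigma=(1^h)$ and $\tau'=(2h+1-c,c)$ with $1\le c\le h$. Pieri's rule then gives $\tau'\in(h)\star(h,1)$, so we may replace $\hat\tau$ by $(2,1^{h-1})$.

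Put $\hat\mu=(\frac n2-h)\sqcup\hat\sigma$ and $\hat\nu=(\frac n2-h-1)\sqcup\hat\tau$. By Lemma~\ref{lem:LR}(ii), $\mu\in\hat\mu\star\hat\mu$ and $\nu\in\hat\mu\star\hat\nu$. By induction there is some $y\ge2^{j-1}$ in $F(\hat\mu)\cap R(\hat\nu)$. Since $\hat\mu\ne\hat\nu$, Lemma~\ref{lem:children} shows that both children of $y$ lie in $R(\nu)$ and that at least one lies in $F(\mu)$.
\end{proof}

\begin{proposition}\label{prop:short}
Let $\lambda\in\cP(n)$ satisfy $2\le m<n/8$ and $2x\le m+1$. Define $j$ by $2^j\le m<2^{j+1}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R(\lambda)$ contains $0,1,\dots,2^j-1$.
\item $F(\lambda)$ contains some $y\ge2^j$.
\item If $2^j<m<n/16$, then $R(\lambda)$ contains at least $m-2^j+1$ elements $y\ge2^j$.
\end{enumerate}
\end{proposition}

\begin{proof}
The conditions $m<n/8$ and $2x\le m+1$ allow us to apply Lemma~\ref{lem:halve}, and they pass to the half that it provides. We therefore obtain successive halves $\lambda^{(i)}\in\cP(2^{k-i})$, for $0\le i\le j$, with $m(\lambda^{(i)})=\lfloor m/2^i\rfloor$ and $2x(\lambda^{(i)})\le m(\lambda^{(i)})+1$.

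(i) Let $l=k-j+1$ and $N=2^l$, and note that $l\ge5$. Then $\lambda^{(j-1)}$ is one of $(N-2,2)$, $(N-3,3)$ and $(N-3,2,1)$. Each of these lies in $(N/2)\star(N/2-2,2)$, and $Z^{(N/2-2,2)}_0=l-2\ge3$ by \eqref{eq:ah}. So $0,1\in R(\lambda^{(j-1)})$ by Lemma~\ref{lem:children}(ii), and we conclude by Lemma~\ref{lem:double}.

(ii) We have $\lambda^{(j)}=(2^{k-j}-1,1)$, so $1\in F(\lambda^{(j)})$. Apply Lemma~\ref{lem:double}.

(iii) Here $j\le k-5$. Choose $i$ with $2^i\le m-2^j<2^{i+1}$, so that $i<j$. Then $m(\lambda^{(i)})=2^{j-i}+1\ge3$, and $\lambda^{(i)}$ is not a hook because $2x(\lambda^{(i)})\le m(\lambda^{(i)})+1$. Lemma~\ref{lem:edge}, applied with $\nu=\lambda^{(i)}$ and any admissible $\sigma$, gives two elements $y\ge2^{j-i}$ of $R(\lambda^{(i)})$. By Lemma~\ref{lem:double}, they yield $2^{i+1}\ge m-2^j+1$ elements of $R(\lambda)$, each at least $2^j$.
\end{proof}

\begin{theorem}\label{thm:few}
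Let $\lambda\in\cP(2^k)\setminus\{\gamma_k\}$ satisfy $1\le r<2^{k-4}$. Then $|R(\lambda)|\ge r+1$ and $L(\lambda)\ge r+2$.
\end{theorem}

\begin{proof}
We use induction on $r$. The statement is invariant under conjugation, so assume that $\lambda_1\ge\lambda'_1$. If $r=1$, then $k\ge5$ and $x\le n/2-2$, and Lemma~\ref{lem:ah} applies. From now on $r\ge2$, so $k\ge6$.

\smallskip
\noindent\textbf{Case (I): $x\le r$.} Then $r+1\le m\le2r<n/8$ and $2x\le m$, so Proposition~\ref{prop:short} applies. If $m<n/16$, it gives $|R(\lambda)|\ge m$ and $L(\lambda)\ge m+1$: use (i) and (ii) if $m=2^j$, and (i) and (iii) otherwise. If $m\ge n/16$, then $2^j=n/16\ge r+1$, and (i) and (ii) suffice.

\smallskip
\noindent\textbf{Case (II): $x>r$.} We have $\lambda_1\ge(n-r+1)/2\ge2(r+1)\ge2\lambda_2$. By Lemma~\ref{lem:halve}, $\lambda$ has a half $\mu$ with $m(\mu)=\lfloor m/2\rfloor$ and $1\le r(\mu)=\lfloor r/2\rfloor<2^{k-5}$. If $\mu\ne\gamma_{k-1}$, then induction and Lemma~\ref{lem:double} give
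\begin{equation}\label{eq:step}
|R(\lambda)|\ge2\lfloor r/2\rfloor+2\ge r+1,\qquad L(\lambda)\ge2\lfloor r/2\rfloor+3\ge r+2.
\end{equation}

Suppose that $\mu=\gamma_{k-1}$, and put $h=n/4$. Then $r\in\{2,3\}$ and $m\in\{2h,2h+1\}$. If $(m,r)=(2h,3)$, then $m(\lambda')=2h+2$ and $x(\lambda')=2h-1$. Lemma~\ref{lem:halve} applies to $\lambda'$ and gives a half $\bar\mu$ with $r(\bar\mu)=1$ and $m(\bar\mu)=h+1$. As $\bar\mu\ne\gamma_{k-1}$, we obtain \eqref{eq:step} for $\lambda'$, and hence for $\lambda$.

In the remaining cases, Lemma~\ref{lem:centre} applies to $\lambda$ or to $\lambda'$. For $(m,r)=(2h+1,2)$ take $\lambda$, and for $(m,r)=(2h,2)$ take $\lambda'$. For $(m,r)=(2h+1,3)$ we have $m(\lambda')=2h+1$ as well, and at least one of $\lambda_2,\lambda'_2$ is at most $3$. After conjugating if necessary, we thus have $\{2h,\dots,2h+3\}\subseteq R(\lambda)$. The self-conjugate partition $\gamma_{k-1}$ is still a half of $\lambda$, and $h-2\in F(\gamma_{k-1})$ by \eqref{eq:ah}. So $F(\lambda)$ also contains $2h-4$ or $2h-3$. Hence $|R(\lambda)|\ge4\ge r+1$ and $L(\lambda)\ge5\ge r+2$.
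\end{proof}

\section{Partitions with many inner boxes}\label{sec:many}

When $r$ is comparable to $n$, repeated halving need not lead to a large almost hook. We find a constituent of high multiplicity by another method. The proof of the next lemma adapts the multiplication of highest weight vectors used by Brion \cite{B} to prove monotonicity of plethysm coefficients.

\begin{lemma}\label{lem:transfer}
Let $1\le a\le k$, $\sigma\in\cP(2^a)$ and $\tau\in\cP(2^k-2^a)$. There is an injective map $\iota\colon\{0,\dots,2^a-1\}\to\{0,\dots,2^k-1\}$ such that $Z^{\sigma+\tau}_{\iota(y)}\ge Z^\sigma_y$ for all $y$.
\end{lemma}

\begin{proof}
Let $N=2^a$ and $V=\C^{2^k}$. The direct sum $A=\bigoplus_\mu S^\mu V$ of the irreducible polynomial representations of $GL(V)$ is an algebra under the Cartan product $S^\mu V\otimes S^\nu V\to S^{\mu+\nu}V$. It is an integral domain, being a subalgebra of the coordinate ring of $GL(V)$. Hence $A^{\otimes N}$ is an integral domain, on which $GL(V)$ and $S_N$ act by commuting automorphisms.

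For $\psi\in\Lin(P_N)$, let $H_\psi(\lambda,\mu)$ be the space of highest weight vectors of weight $\lambda$ in $(S^\mu V)^{\otimes N}$ on which $P_N$ acts by $\psi$. By Schur--Weyl duality,
\[ \dim H_\psi(\lambda,\mu)=\langle f_\psi\circ s_\mu,\ s_\lambda\rangle. \]

The size of $\tau$ is divisible by $N$, so we can take halves of $\tau$ successively $a$ times, ending at some $\mu$. At each step the larger partition occurs in the plethysm of $s_{(2)}$ or $s_{(1^2)}$ with the Schur function of its half. Hence $H_\theta(\tau,\mu)\ne0$ for some $\theta\in\Lin(P_N)$. Multiplication by a non-zero element of this space is an injective linear map
\[ H_\psi(\sigma,(1))\longrightarrow H_{\psi\theta}(\sigma+\tau,\,(1)+\mu). \]
For $\psi=\cL_a(y)$, the space on the left has dimension $Z^\sigma_y$. Now fix a linear constituent $\phi\in\Lin(P_{2^{k-a}})$ of $\chi^{(1)+\mu}$. Then $f_\phi-s_{(1)+\mu}$ is Schur-positive, so by \eqref{eq:pleth}
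\[ \langle f_{\cX(\phi;\psi\theta)},\ s_{\sigma+\tau}\rangle\ \ge\ \langle f_{\psi\theta}\circ s_{(1)+\mu},\ s_{\sigma+\tau}\rangle\ \ge\ Z^\sigma_y. \]
Define $\iota$ by $\cL_k(\iota(y))=\cX(\phi;\cL_a(y)\theta)$.
\end{proof}

\begin{proposition}\label{prop:58}
If $\lambda\in\cP(2^k)$ and $r\ge58$, then $R(\lambda)\ne\varnothing$.
\end{proposition}

\begin{proof}
Suppose that $\lambda_{11},\lambda'_{11}\le1$ and $\lambda_9,\lambda'_9\le3$. Then there are at most $49$ inner boxes in the first eight rows and columns, at most $4$ in later rows, and at most $4$ in later columns. This contradicts $r\ge58$. After conjugating, we may therefore assume that $\lambda_{11}\ge2$ or $\lambda_9\ge4$.

Sort the parts of $\lambda$ larger than $1$ into four classes: those equal to $2$, those equal to $3$, the other even parts, and the other odd parts. There are at least eleven parts in these four classes, or at least nine in the last two. Either way we can find four disjoint pairs of parts, each pair lying in a single class. By Lemma~\ref{lem:pieces}(i), each such pair has a half with a part equal to $2$: take $i=0$ for $(2,2)$, $i=1$ for $(3,3)$, and $i=2$ otherwise. Averaging the remaining parts, we obtain a half of $\lambda$ of the form $\alpha=(2^4)\sqcup\tau$. Thus $\alpha'=(4,4)+\tau'$.

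Now $f_{\cL_2(0)}=s_{(2)}\circ s_{(2)}=s_{(4)}+s_{(2,2)}$, and $s_{(4,4)}$ occurs in both $s_{(2)}\circ s_{(4)}$ and $s_{(2)}\circ s_{(2,2)}$. So $Z^{(4,4)}_0\ge2$. By Lemma~\ref{lem:transfer} and conjugation, $Z^\alpha_y\ge2$ for some $y$. By Lemma~\ref{lem:children}(iii), a child of $y$ lies in $R(\lambda)$.
\end{proof}

\begin{theorem}\label{thm:many}
Let $k\ge10$ and let $\lambda\in\cP(2^k)$ satisfy $r+3\ge2^{k-4}$. Then $|R(\lambda)|\ge2^{k-10}$.
\end{theorem}

\begin{proof}
If $k=10$, then $r\ge61$ and Proposition~\ref{prop:58} applies. If $k>10$, then Lemma~\ref{lem:halve2} gives a half $\mu$ with $r(\mu)+3\ge\min\{\frac{r+3}2,\,2^{k-3}\}\ge2^{k-5}$. The result follows by induction and Lemma~\ref{lem:double}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:upper}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is vacuous for $k\le4$, and part (2) is trivial for $k\le10$. So assume that $k\ge5$. We first find $\mu\in\cP(2^k)$ with $\mu\subseteq\lambda$ and
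\begin{equation}\label{eq:mu}
\min\{r,\,2^{k-1}-1\}\le r(\mu)\le r,
\end{equation}
by removing boxes one at a time. Let $\nu$ be the current partition, with $|\nu|>2^k$. If $\nu_1>\nu_2$ or $\nu'_1>\nu'_2$, we shorten the first row or the first column accordingly, which leaves $r(\nu)$ unchanged. Otherwise the second row and column contain $\nu_1+\nu'_1-3$ inner boxes. Then $|\nu|=r(\nu)+\nu_1+\nu'_1-1\le2r(\nu)+2$, so $r(\nu)\ge2^{k-1}$, and we remove any corner. This proves \eqref{eq:mu}.

Part (2) now follows from Theorem~\ref{thm:many} and Lemma~\ref{lem:sub}. In (1) we have $r(\mu)=r$. If $\mu=\gamma_k$, then $\lambda$ is an almost hook properly containing $\gamma_k$. It therefore contains $(2^{k-1}+1,2,1^{2^{k-1}-3})$ or its conjugate, which we use in place of $\mu$. Theorem~\ref{thm:few} and Lemma~\ref{lem:sub} give $L(\lambda)\ge r+2$.

Finally, $\lambda=(2^k-2^j+1,2^j-1)$ has $m=2^j-1$ and $r=2^j-2$. Lemma~\ref{lem:support} gives $L(\lambda)\le2^j=r+2$, which proves the statement on equality.
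\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We claim that $x\le y+(k-1)r$ for all $y\in F(\lambda)$, and argue by induction on $k$. If $\lambda$ is a hook, which is always so for $k=1$, then $x=y$. Otherwise $r\ge1$. Take $\mu$ and $\nu$ as in Lemma~\ref{lem:children}(i) for $\lfloor y/2\rfloor$. By Lemma~\ref{lem:LR}(iii) and induction,
\[ x\le x(\mu)+x(\nu)+1\le2\lfloor y/2\rfloor+1+(k-2)\big(r(\mu)+r(\nu)\big)\le y+(k-1)r. \]
Applying the claim to $\lambda'$ gives $y\le m+(k-1)r$. So $F(\lambda)$ lies in the interval from $x-(k-1)r$ to $m+(k-1)r$, which contains $(2k-1)r+1$ integers.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
Part (1) is immediate from Theorem~\ref{thm:main}, since $2^{k-10}>n/2048\ge c$. In (2), Theorem~\ref{thm:main} gives $L(\lambda)\ge4$ whenever $r\ge2$. So assume that $r\le1$ and $\lambda_1\ge\lambda'_1$.

Suppose first that $\lambda$ is a hook, so that $x<2^k$. Write $n=2^{k_1}+\dots+2^{k_s}$ with $k=k_1>\dots>k_s$, and let $q$ be the number of non-zero $k_i$. By the Littlewood--Richardson rule (compare \cite{GV}), the linear constituents of $\chi^\lambda$ are the characters $\cL_{k_1}(y_1)\times\dots\times\cL_{k_s}(y_s)$ with $x-s<y_1+\dots+y_s\le x$. Hence $L(\lambda)\le2$ if $x=0$ or $q=1$. Let $q\ge2$. If $x=1$, then $L(\lambda)=q+1$. If $x\ge2$, then $L(\lambda)\ge4$, as we may take $(y_1,y_2)$ to be any of $(x,0)$, $(x-1,0)$, $(x-1,1)$, $(x-2,1)$ and the other $y_i$ to be zero. So $L(\lambda)=3$ exactly when $x=1$ and $q=2$.

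Next let $\lambda$ be an almost hook with $x\ge2$. We have $L(\gamma_k)=2$ by \cite[Theorem 1.1]{GuL}. If $\lambda\ne\gamma_k$, then $\lambda_1>2^{k-1}$. So $\lambda$ contains the almost hook $\mu\in\cP(2^k)$ with $x(\mu)=\max\{2,\,2^k-1-\lambda_1\}\le2^{k-1}-2$, and $L(\lambda)\ge4$ by Lemmas~\ref{lem:sub} and~\ref{lem:ah}.

Finally let $\lambda=(n-2,2)$ and $t=n-2^k$. If $t=0$, then $L(\lambda)=3$ by Lemma~\ref{lem:ah}. If $t=1$, the branching rule shows that the linear constituents are labelled by $F((2^k-2,2))\cup F((2^k-1,1))=\{0,1,3\}$. If $t\ge2$, then $\lambda\in(2^k-2,2)\star(t)$ gives three linear constituents that are trivial on $P_t$. The relation $\lambda\in(2^k-1,1)\star(t-1,1)$ gives one that is not, by the description of hooks above.
\end{proof}

\begin{remark}\label{rem:limits}
(a) The inequality $L(\lambda)\ge r+2$ fails for $\lambda=(2^{k-1},2^{k-1})$, for every $k\ge2$. To see this, specialise each $f_\phi$ to two variables, so that it becomes the character of an iterated symmetric or exterior square of $\C^2$. If the first operation is $\Lambda^2$, the result is non-zero only when all later operations are $S^2$. Among the other $2^{k-1}$ sequences, $S^2$ followed by $k-1$ copies of $\Lambda^2$ gives an irreducible module of dimension $3$, whereas $S^\lambda\C^2$ has dimension $1$. Hence $L(\lambda)\le2^{k-1}=r+1$.

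(b) A factor of order $k$ is needed in Theorem~\ref{thm:upper}, already for $r=1$. By \eqref{eq:ah}, each $y$ with $1\le y\le2^k-2$ lies in $F(\lambda)$ for at least $k-2$ almost hooks $\lambda$. There are only $2^k-3$ almost hooks, so one of them has $L(\lambda)>k-2$.
\end{remark}

\section{Odd primes}\label{sec:odd}

Let $p\ge5$. We recall what we need from \cite{GL1,GL2}. The linear characters of $P_{p^k}$ are labelled $\phi_y$, for $0\le y<p^k$. Here $\phi_0$ is trivial, and the base-$p$ digits of $y$ record characters of the $k$ cyclic wreath factors, the last digit belonging to the top factor. Let $\lambda\in\cP(p^k)$ and $d=d(\lambda)$.

By \cite[Theorem A]{GL1}, $\phi_0$ occurs in $\chi^\lambda$ if and only if $d\ne1$. For $p^j\le y<p^{j+1}$, \cite[Theorem 2.11]{GL2} (Theorem B in the arXiv version) shows that $\phi_y$ can occur only if $d\ge p^j$, and that it does occur if $d\ge t(y)$, where
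\[ t(y)=\begin{cases}1&\text{if }j=0,\\ p^j+1&\text{if $j\ge1$ and $y$ has just one non-zero digit,}\\ p^j+p^i&\text{if the second non-zero digit of $y$ is the coefficient of $p^i$.}\end{cases} \]

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
First let $n=p^k$. If $d=1$, then $L(\lambda)=p-1\ge2$, so suppose that $d\ne1$. We have $t(y)\le y$ unless $y=p^j$ with $j\ge1$, in which case $t(y)=y+1$. Hence $\phi_0,\dots,\phi_d$ all occur, except possibly $\phi_d$ when $d=p^j$ with $j\ge1$.

In that case we may assume that $\lambda=(n-p^j)\sqcup\kappa$, and we put $N=p^{k-j}$. By \cite[Theorem 1.1]{dBPW}, the coefficient $\langle s_\nu\circ s_\mu,s_\rho\rangle$ is unchanged when a part $a\ge\mu_1$ is adjoined to $\mu$ and a part $a|\nu|$ is adjoined to $\rho$. Thus $\langle s_\kappa\circ s_{(N-1,1)},s_\lambda\rangle=1$. Now $\chi^{(N-1,1)}$ contains $\phi_1$ on $P_N$, and $\chi^\kappa$ has a linear constituent $\theta$ on $P_{p^j}$. So $\chi^\lambda$ contains $\cX(\phi_1;\theta)$, whose label is at least $p^j$.

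Hence $L(\lambda)\ge d+1$ in all cases. If $d=p^j-1$, then only labels $y<p^j$ can occur, so equality holds. Moreover, if $d\ge(p^k-1)/2$, then $d\ge2$ and $d\ge t(y)$ for all $y\ge1$, so $L(\lambda)=p^k$.

For general $n$, by Lemma~\ref{lem:sub} it suffices to find $\mu\in\cP(p^k)$ with $\mu\subseteq\lambda$ and $d(\mu)\ge\min\{d(\lambda),(p^k-1)/2\}$. We again remove boxes one at a time. Let $\nu$ be the current partition, with $|\nu|>p^k$ and, by symmetry, $\nu_1\ge\nu'_1$. If $\nu_1>\max\{\nu_2,\nu'_1\}$, then shortening the first row leaves $d(\nu)$ unchanged. Otherwise $|\nu|\ge2\nu_1-1$, so $d(\nu)\ge(p^k+1)/2$, and removing any corner lowers $d(\nu)$ by at most $1$.
\end{proof}

\end{document}
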